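\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\Conn}{\mathrm{Conn}}

\begin{document}

\title{Reconfiguration of Subset Sums and Knapsacks:\\Two Inequalities Are Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study paths between 0-1 solutions of a few linear inequalities, where each step changes one variable and all the inequalities must hold throughout. Cardinal, Demaine, Eppstein, Hearn, and Winslow proved that deciding whether such a path exists is \PSPACE-complete for 70 inequalities with polynomially bounded coefficients. They asked whether the same is true of knapsack reconfiguration, which has two inequalities.

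We answer this question and determine how many inequalities are needed:
\begin{itemize}
\item The problem is \PSPACE-complete for two inequalities. This holds even for subset sum reconfiguration, in which items are added or removed one at a time while their total weight stays in a given interval.
\item The problem is \PSPACE-complete for three inequalities with polynomially bounded coefficients.
\item The problem can be solved in quasi-polynomial time for two inequalities with polynomially bounded coefficients.
\end{itemize}
With one inequality a path always exists, so the first result is optimal. The third result shows that the second is optimal too, unless all of \PSPACE{} can be solved in quasi-polynomial time.
\end{abstract}

\section{Introduction}

A \emph{reconfiguration} problem asks whether two solutions of a combinatorial problem are linked by a chain of solutions, each obtained from the previous one by a small change. The question arises whenever a system has to be modified while it remains in service. A basic example is a set of jobs that must be moved between two machines, one job at a time, without overloading either machine.

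Much of the theory rests on the Nondeterministic Constraint Logic of Hearn and Demaine~\cite{HD05}, on the dichotomy for Boolean satisfiability of Gopalan et al.~\cite{GKMP09}, and on the general framework of Ito et al.~\cite{Ito11}. These works established \PSPACE-completeness as the typical behavior of reconfiguration versions of \NP-complete problems. The same behavior can occur when solutions are easy to find, as with shortest paths~\cite{B13} and 4-colorings of bipartite graphs~\cite{BC09}. Surveys have been written by van den Heuvel~\cite{vdH13} and Nishimura~\cite{N18}.

Problems defined by numbers are less well understood. Ito and Demaine~\cite{ID14} introduced subset sum reconfiguration, in which single items enter or leave a knapsack whose load must stay between two bounds. They proved that it is \NP-hard, and that it is \PSPACE-complete when a conflict graph on the items is added. They also gave an approximation scheme for an optimization version. Their paper claimed strong \NP-hardness, but an erratum~\cite{IDerr} weakens this to ordinary \NP-hardness. More recently, Kam et al.~\cite{KKMN24} proved that moving items among an unbounded number of bins is strongly \NP-hard. Kimura and Suzuki~\cite{KS19} classified the reconfiguration of general integer linear systems by an index that depends on the sign pattern of the constraint matrix.

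The work closest to ours is that of Cardinal, Demaine, Eppstein, Hearn, and Winslow~\cite{CDEHW20}. Their \emph{constrained hypercube path} problem asks whether two 0-1 solutions of $d$ linear inequalities are joined by a sequence of solutions that changes one coordinate at a time. They proved that it is \PSPACE-complete for constant $d$, by a construction with $d=70$ and polynomially bounded coefficients. They left open whether knapsack reconfiguration, where $d=2$, is \PSPACE-complete. We know of no later progress on this question or on the constant.

\paragraph{Our results.}
We find the smallest $d$ for which the problem is \PSPACE-complete, both for binary and for unary coefficients. The case $d=1$ is trivial: from any solution we may set the variables, one by one, to the values that minimize the left-hand side. The complete picture is as follows.

\begin{center}
\begin{tabular}{l|ccc}
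coefficients & $d=1$ & $d=2$ & $d\ge 3$\\ \hline
binary & always connected & \PSPACE-complete & \PSPACE-complete\\
unary & always connected & quasi-polynomial time & \PSPACE-complete
\end{tabular}
\end{center}

In Section~\ref{sec:subset}, we prove that subset sum reconfiguration is \PSPACE-complete. Hence so is knapsack reconfiguration, which answers the question of Cardinal et al. A corollary is that the repacking problem of Kam et al.\ is \PSPACE-complete with two bins.

The numbers in that reduction are exponentially large. In Section~\ref{sec:three}, we prove that three inequalities suffice when the coefficients must be polynomially bounded. This replaces 70 by 3 in the theorem of Cardinal et al.

Finally, in Section~\ref{sec:small}, we solve the problem for two inequalities in time $(nM)^{O(\log M)}$, where $n$ is the number of variables and $M$ bounds the coefficients. Thus the first result needs large numbers and the second needs its third inequality, unless \PSPACE{} has quasi-polynomial algorithms. Likewise, the strong \NP-hardness withdrawn in~\cite{IDerr} cannot be recovered unless \NP{} has quasi-polynomial algorithms.

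\section{Subset Sum Reconfiguration}
\label{sec:subset}

We begin with the two problems on knapsacks. For numbers $w_i$ attached to items and a set $S$ of items, we write $w(S)=\sum_{i\in S}w_i$. A \emph{move} adds one item to a set or removes one item from it, and we write $S+i$ and $S-i$ for the results.

\begin{definition}[Knapsack Reconfiguration Problem]
We are given $n$ items with positive integer weights $w_i$ and values $a_i$, and integers $\ell$ and $u$. A set $S\subseteq[n]$ is \emph{feasible} if $a(S)\ge \ell$ and $w(S)\le u$. Given feasible sets $S_1$ and $S_2$, is there a sequence of moves from $S_1$ to $S_2$ that visits only feasible sets?
\end{definition}

\begin{definition}[Subset Sum Reconfiguration Problem]
This is the special case in which $a_i=w_i$ for all $i$, so that $S$ is feasible when $\ell\le w(S)\le u$.
\end{definition}

The second problem is the one studied by Ito and Demaine~\cite{ID14}. It differs from the 3-move problem of~\cite{CDEHW20}, where the sum is fixed and several items change at once. Our main result is the following.

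\begin{theorem}
\label{thm:subset}
Subset Sum Reconfiguration is \PSPACE-complete, even when every weight is at most $u-\ell$. In particular, Knapsack Reconfiguration is \PSPACE-complete.
\end{theorem}

Under this restriction on the weights, a feasible set is very easy to find: add items in any order until the total reaches $\ell$.

Every reconfiguration problem in this paper is in \PSPACE{} by Savitch's theorem~\cite{S70}, since a path can be guessed one step at a time. Both of our hardness proofs start from the following problem.

\paragraph{Nondeterministic Constraint Logic (NCL).}
A \emph{constraint graph} is a loopless 3-regular graph whose edges have weight 1 or 2. An orientation is \emph{legal} if the edges pointing to each vertex have total weight at least 2. One legal orientation is \emph{reachable} from another if it can be obtained by reversing one edge at a time, through legal orientations only.

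\begin{theorem}[Hearn and Demaine~\cite{HD05}]
\label{thm:ncl}
Given a constraint graph and legal orientations $C_1$ and $C_2$, it is \PSPACE-complete to decide whether $C_2$ is reachable from $C_1$.
\end{theorem}

\paragraph{High-level idea.}
We use \emph{heavy} items, with weights close to $u-\ell$, and \emph{light} items, with weights at most half of that. The light items can be rearranged at will, so they remember nothing. A heavy item can move only when the light items bring the total very close to a bound. Large items that force the others into a tight packing are a familiar source of \NP-hardness (see, for example,~\cite{KKMN24}). Here we let the light items evaluate a circuit that decides which heavy moves are allowed, and we store the state of a computation in the heavy items. The next definition describes exactly what such a circuit can control.

\begin{definition}[Door Reachability Problem]
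We are given a set $H$ of $m\ge1$ items with integer \emph{tolerances} $c_i\ge0$, written in binary, and a Boolean circuit that recognizes a set $\Gamma\subseteq\{0,\dots,m-1\}\times\{0,\dots,c(H)\}$ of \emph{doors}. The \emph{door graph} has the subsets of $H$ as its vertices. For $i\notin B$, the sets $B$ and $B+i$ are adjacent if there is a door $(t,s)$ with
\[
t=|B| \qquad\text{and}\qquad c(B)\le s\le c(B)+c_i .
\]
Are two given subsets of $H$ connected in the door graph?
\end{definition}

We reduce NCL to Door Reachability (Lemma~\ref{lem:doors-hard}), and Door Reachability to Subset Sum Reconfiguration (Lemma~\ref{lem:doors-to-sums}).

\begin{lemma}
\label{lem:doors-hard}
Door Reachability is \PSPACE-hard.
\end{lemma}

\begin{proof}
Take a constraint graph with $q$ edges and legal orientations $C_1,C_2$, and identify orientations with vectors in $\{0,1\}^q$. Write $X\approx Y$ if $X$ and $Y$ are both legal and differ in at most one coordinate. We store two orientations $X$ and $Y$. The number of items in the current set decides which of the two may be rewritten, and passing from one regime to the other checks that $X\approx Y$.

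\paragraph{Output items.}
For each $j=0,\dots,2q-1$, there is a \emph{group} of three items of tolerance $4^j$. The first $q$ groups are the $X$-groups and the others are the $Y$-groups. Together they contain $N=6q$ items. There are also $2N+2$ \emph{phase items} of tolerance 0. Thus $m=3N+2$ and $c(H)=4^{2q}-1$.

For $B\subseteq H$, digit $j$ of $c(B)$ in base 4 is the number of items of group $j$ in $B$. Let \emph{bit} $j$ of $B$ be 1 if this number is 2 or 3, and 0 otherwise. The bits of the $X$-groups form a vector $X(B)\in\{0,1\}^q$, and those of the $Y$-groups form a vector $Y(B)$.

Let $B(X,Y,p)$ be the set consisting of the first $p$ phase items and of all three items of each group whose bit in $(X,Y)$ is 1. Its total tolerance does not depend on $p$, and we denote it by $\code(X,Y)$. The two given subsets are $B(C_1,C_1,0)$ and $B(C_2,C_2,0)$.

\paragraph{Output doors.}
Call a base-4 digit \emph{clean} if it is 0 or 3. A pair $(t,s)$ with $0\le t<m$ and $0\le s\le c(H)$ is a door in each of the following three cases.
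\begin{itemize}
\item[(D1)] $t\le N$, and the digits of $s$ that belong to $Y$-groups are clean.
\item[(D2)] $N+1\le t\le 2N+1$, and $s=\code(X,Y)$ for some $X\approx Y$.
\item[(D3)] $t\ge 2N+2$, and the digits of $s$ that belong to $X$-groups are clean.
\end{itemize}
A circuit for these conditions can be built in polynomial time.

\paragraph{NCL reachability $\Rightarrow$ door reachability.}
If $(|B|,c(B))$ is a door, then $B$ is adjacent to $B+i$ for every $i\notin B$. This has three consequences.
\begin{enumerate}
\item If $X\approx Y$, then $(t,\code(X,Y))$ is a door for every $t<m$. So the sets $B(X,Y,p)$ for $0\le p\le 2N+2$ are connected to each other.
\item Suppose that a set has no phase items and that each $Y$-group is full or empty in it. By (D1), we may add any missing item of an $X$-group. So for fixed $Y$, the sets $B(X,Y,0)$ are connected to each other.
\item Suppose that a set has all the phase items and that each $X$-group is full or empty in it. By (D3), we may add any missing item of a $Y$-group. So for fixed $X$, the sets $B(X,Y,2N+2)$ are connected to each other.
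\end{enumerate}
Hence, whenever $C\approx C'$, there is a path through the sets
\[
B(C,C,0),\quad B(C',C,0),\quad B(C',C,2N+2),\quad B(C',C',2N+2),\quad B(C',C',0).
\]
Concatenating such paths simulates any sequence of legal edge reversals.

\paragraph{Door reachability $\Rightarrow$ NCL reachability.}
Call a set \emph{low} if it has at most $N+1$ phase items, and \emph{high} otherwise.

Consider an edge $\{B,B+i\}$ that changes bit $j$. Then $i$ is in group $j$, and $B$ has exactly one item of that group. The numbers $c(B)$ and $c(B)+4^j$ agree above digit $j$, and in digit $j$ they have 1 and 2, respectively. Digit $j$ of every integer between them is therefore 1 or 2, and is not clean. If $j$ is an $X$-group, the edge must use a door of type (D1). Then $|B|\le N$, so both of its ends are low. If $j$ is a $Y$-group, the edge must use a door of type (D3). Then $B$ has at least $2N+2-N=N+2$ phase items, so both ends are high.

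Next, consider an edge $\{B,B+i\}$ between a low set and a high set. Then $i$ is a phase item and $B$ has exactly $N+1$ phase items. So $N+1\le |B|\le 2N+1$, and the door has type (D2). Since $c_i=0$, this door is $(|B|,c(B))$. Hence $X(B)\approx Y(B)$, and $B+i$ has the same bits as $B$.

To summarize, $Y$ is constant along edges between low sets, $X$ is constant along edges between high sets, and $X\approx Y$ along all other edges. By induction, every set $B$ on a path from $B(C_1,C_1,0)$ satisfies the following invariant: if $B$ is low then $Y(B)$ is legal and reachable from $C_1$, and if $B$ is high then $X(B)$ is legal and reachable from $C_1$. The set $B(C_2,C_2,0)$ is low, so if the path reaches it, then $C_2$ is reachable from $C_1$.
\end{proof}

For the second reduction we need the fact that light items move freely. Small items are treated in a similar greedy way in the approximation scheme of~\cite{ID14}.

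\begin{lemma}
\label{lem:light}
In an instance of Subset Sum Reconfiguration, two feasible sets are connected if they differ only in items of weight at most $(u-\ell)/2$.
\end{lemma}

\begin{proof}
Let $S$ be the current set and $S'$ the target. As long as neither contains the other, add an item of $S'\setminus S$ if $w(S)\le(\ell+u)/2$, and remove an item of $S\setminus S'$ otherwise. This preserves feasibility and shrinks the symmetric difference. Once one set contains the other, the remaining moves change the weight monotonically between two feasible values.
\end{proof}

\begin{lemma}
\label{lem:doors-to-sums}
Door Reachability reduces in polynomial time to Subset Sum Reconfiguration with all weights at most $u-\ell$.
\end{lemma}

\begin{proof}
Let $r\ge1$ be the least integer with $c(H)<2^r$. Build a circuit of NAND gates with inputs $y_1,\dots,y_{4m+2}$ and $s_0,\dots,s_{r-1}$ that accepts exactly when
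\[
\sum_j y_j=4(m-t)\quad\text{for some integer $t$ with}\quad \Bigl(t,\ \sum_j 2^js_j\Bigr)\in\Gamma .
\]
We turn the circuit into equations and pack them into the digits of one number, as in the classical proof that Subset Sum is \NP-hard~\cite{K72}.

\paragraph{Equations.}
Introduce a 0-1 variable for each input and for the output of each gate. For a gate with inputs $z,z'$ and output $z''$, introduce one more 0-1 variable $z'''$ and the equation
\[
z+z'+2z''+z'''=3 .
\]
It can be satisfied by a choice of $z'''$ exactly when $z''$ is the NAND of $z$ and $z'$. One last equation sets the output of the circuit to 1.

Identify an assignment with the set $Z$ of variables equal to 1, and write the equations as $E_j(Z)=e_j$ for $j=1,\dots,p$. Every $E_j$ is a linear form with nonnegative coefficients, and takes values in $\{0,\dots,5\}$. Let $y(Z)=\sum_j y_j$ and $s(Z)=\sum_j2^js_j$. Define
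\[
\rho(Z)=s(Z)+2^r\sum_{j=1}^p6^{j-1}E_j(Z),\qquad
\rho_0=2^r\sum_{j=1}^p6^{j-1}e_j,\qquad D=2^r6^p .
\]
The function $\rho$ is additive, and $0\le\rho(Z)<D$. Also, $\rho_0+s<D$ whenever $0\le s<2^r$.

\paragraph{Output items and bounds.}
Each variable is a light item, with weights chosen so that $w(Z)=D\,y(Z)+\rho(Z)$. Each $i\in H$ is a heavy item of weight $4D-c_i$. The bounds are
\[
\ell=4Dm+\rho_0,\qquad u=\ell+4D .
\]
All weights are positive and at most $u-\ell$, and the light ones are less than $2D=(u-\ell)/2$. All the numbers have polynomially many bits. For a set $B$ of heavy items and a set $Z$ of light items,
\begin{equation}
\label{eq:position}
w(B\cup Z)-\ell=w(Z)-4D(m-|B|)-\rho_0-c(B).
\end{equation}

\paragraph{Output sets.}
For $B\subseteq H$, let $Z_B$ consist of the first $4(m-|B|)+2$ of the variables $y_j$. By~\eqref{eq:position},
\[
w(B\cup Z_B)-\ell=2D+\rho(Z_B)-(\rho_0+c(B)),
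\]
which lies between $D$ and $3D$. So $B\cup Z_B$ is feasible. If $B_1$ and $B_2$ are the given subsets of $H$, we output $B_1\cup Z_{B_1}$ and $B_2\cup Z_{B_2}$.

\paragraph{Correctness.}
Let $i\in H\setminus B$. The sets $B\cup Z$ and $(B+i)\cup Z$ are both feasible if and only if $0\le w(B\cup Z)-\ell\le c_i$. By~\eqref{eq:position}, this means that
\[
D\,y(Z)+\rho(Z)=4D(m-|B|)+\rho_0+s\quad\text{for some integer $s$ with}\quad c(B)\le s\le c(B)+c_i .
\]
Any such $s$ satisfies $0\le s\le c(H)<2^r$. Comparing digits, the equation holds if and only if $y(Z)=4(m-|B|)$, $s(Z)=s$, and $E_j(Z)=e_j$ for all $j$. A set $Z$ with these properties exists if and only if $(|B|,s)$ is a door. Hence $B$ and $B+i$ are adjacent in the door graph exactly when some $Z$ makes both $B\cup Z$ and $(B+i)\cup Z$ feasible.

It follows that the heavy parts of a sequence of feasible sets trace a walk in the door graph. Conversely, given a path in the door graph, we choose a suitable $Z$ for each of its edges. Lemma~\ref{lem:light} lets us rearrange the light items before the first heavy move, between consecutive heavy moves, and after the last one.
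\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
Combine Lemmas~\ref{lem:doors-hard} and~\ref{lem:doors-to-sums}.
\end{proof}

In the \emph{repacking} problem of Kam et al.~\cite{KKMN24}, items are packed into bins of a common capacity, and a step moves one item to another bin without exceeding that capacity. The bins are unlabeled, and items of equal size are indistinguishable. The question is whether one given packing can be turned into another.

\begin{corollary}
Repacking is \PSPACE-complete, even with two bins.
\end{corollary}

\begin{proof}
Take an instance from Theorem~\ref{thm:subset} with $n$ items, and let $K=n^2+1$. Replace $w_i$ by $2(Kw_i+i)$, $\ell$ by $2K\ell$, and $u$ by $2K(u+1)-1$. The feasible sets do not change. The weights are now distinct and even, $\ell$ is even, and $u$ is odd.

Let $\Sigma$ be the total weight, and use two bins of capacity $\kappa=3(\Sigma+u)$. Add two items of sizes $\kappa-u$ and $\kappa-(\Sigma-\ell)$. These sizes differ in parity and are at least $2\kappa/3$, so the new items can be told apart from each other and from the old ones. They never fit in the same bin, so they never move. A packing is thus described by the set $S$ of old items that share a bin with the first new item. It respects the capacity exactly when $w(S)\le u$ and $\Sigma-w(S)\le\Sigma-\ell$, that is, when $S$ is feasible.
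\end{proof}

\section{Paths in Hypercubes with Three Inequalities}
\label{sec:three}

We now turn to general systems of inequalities.

\begin{definition}[Constrained Hypercube Path Problem~\cite{CDEHW20}]
We are given $A\in\mathbb{Z}^{d\times n}$, $b\in\mathbb{Z}^d$, and two solutions $x\in\{0,1\}^n$ of $Ax\le b$. Are they joined by a sequence of 0-1 solutions in which consecutive members differ in one coordinate?
\end{definition}

By Theorem~\ref{thm:subset}, the problem is \PSPACE-complete for $d=2$, even when the two bounding hyperplanes are parallel. One more inequality removes the need for large numbers.

\begin{theorem}
\label{thm:three}
Constrained Hypercube Path is \PSPACE-complete for $d=3$, even when $A$ and $b$ are written in unary.
\end{theorem}

For such instances, dynamic programming finds a solution of the inequalities in polynomial time.

Like Cardinal et al.~\cite{CDEHW20}, we pass through exact covers by small sets. They color the universe and spend three inequalities on each color. We instead label the whole universe with small integers that satisfy no short linear relation, so that one sum can check every local change. The labels come from the greedy construction of Sidon sequences~\cite{MC44}.

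\begin{lemma}
\label{lem:labels}
Given a set $U$ of $N$ elements, we can compute in polynomial time a function $f:U\to\{1,\dots,(2N+1)^{12}\}$ such that $\sum_{x\in U}z_xf(x)\ne0$ for every nonzero $z\in\mathbb{Z}^U$ with $\|z\|_1\le12$.
\end{lemma}

\begin{proof}
Each such $z$ is a sum of twelve vectors, each of which is zero or a signed unit vector. So there are fewer than $(2N+1)^{12}$ of them. Order $U$ and choose the labels in that order. When we choose $f(x)$, each $z$ whose last nonzero coordinate is $x$ excludes at most one value. Some value in the range remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We reduce from the problem of Theorem~\ref{thm:ncl}. Let $(V,E)$ be the constraint graph and let $C_1,C_2$ be the given orientations.

\paragraph{Tiles and covers.}
Let $U=V\cup E\cup\{*\}$, where $*$ is a new element. We use two kinds of subsets of $U$, called \emph{tiles}.
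\begin{itemize}
\item The \emph{heavy} tiles are the sets $\{v\}\cup I$, where $v\in V$ and $I$ is a set of edges incident to $v$ of total weight at least 2. They have at most four elements.
\item The \emph{light} tiles are $\{*\}$ and the sets $\{*,e\}$ for $e\in E$. They have at most two elements.
\end{itemize}
A \emph{cover} is a family of tiles that partitions $U$. It has one heavy tile for each vertex and one light tile. For a legal orientation $C$, let $F(C)$ be the cover formed by $\{*\}$ and, for each vertex $v$, the tile consisting of $v$ and the edges pointing to $v$.

An orientation \emph{agrees} with a cover if, for each heavy tile $\{v\}\cup I$ of the cover, all edges of $I$ point to $v$. Such an orientation is legal. At most one edge lies outside the heavy tiles of a cover, so two orientations that agree with the same cover differ in at most one edge. (This edge plays the role of a neutral edge in the sense of~\cite{OSIZ18}.) The only orientation that agrees with $F(C)$ is $C$.

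\paragraph{Output inequalities.}
There is one 0-1 variable for each tile, so the vertices of the hypercube are the families $F$ of tiles. Let $\sigma(F)$ be twice the number of heavy tiles in $F$ plus the number of light tiles in $F$. With $f$ as in Lemma~\ref{lem:labels}, let $g(F)=\sum_{\tau\in F}\sum_{x\in\tau}f(x)$. Put
\[
k=2|V|+1,\qquad T=\sum_{x\in U}f(x),\qquad K=T+g(\text{all tiles}).
\]
The three inequalities are
\begin{align*}
\sigma(F)&\le k+2,\\
g(F)-T&\le K(\sigma(F)-k),\\
T-g(F)&\le K(\sigma(F)-k).
\end{align*}
The last two say that $|g(F)-T|\le K(\sigma(F)-k)$, and $|g(F)-T|\le K$ holds for every $F$. Hence $F$ is a solution if and only if either $\sigma(F)\in\{k+1,k+2\}$, or $\sigma(F)=k$ and $g(F)=T$. In the second case we call $F$ \emph{tight}. Every cover is tight. The two given solutions are $F(C_1)$ and $F(C_2)$.

\paragraph{Output size.}
There are $O(|U|)$ tiles, and all coefficients and right-hand sides are $O(|U|^{14})$. So the instance can be written in unary in polynomial time.

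\paragraph{NCL reachability $\Rightarrow$ hypercube reachability.}
Suppose that one cover arises from another by replacing a heavy tile $\tau$ with $\tau'$ and the light tile $\lambda$ with $\lambda'$. Add $\tau'$, remove $\lambda$, add $\lambda'$, and remove $\tau$, in this order. The three intermediate values of $\sigma$ are $k+2$, $k+1$, and $k+2$, so the two covers are connected.

Now let $C$ and $C'$ be legal orientations that differ in one edge $e$, which points to $v$ in $C$ and to $v'$ in $C'$. Starting from $F(C)$, drop $e$ from the tile of $v$ and replace $\{*\}$ with $\{*,e\}$. The new tile of $v$ exists because $C'$ is legal. Then put $e$ in the tile of $v'$ and replace $\{*,e\}$ with $\{*\}$. These two replacements lead to $F(C')$.

\paragraph{Hypercube reachability $\Rightarrow$ NCL reachability.}
Consider a path of solutions from $F(C_1)$ to $F(C_2)$. A step that adds or removes a heavy tile changes $\sigma$ by 2, so its smaller end is tight. Let $F_0,\dots,F_r$ be the list consisting of $F(C_1)$, the smaller ends of these steps in order, and $F(C_2)$. Let $H_j$ be the set of heavy tiles in $F_j$. The heavy tiles do not change between consecutive heavy steps. Therefore $H_{j+1}$ arises from $H_j$ by adding at most one tile and then removing at most one tile.

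We prove by induction that every $F_j$ is a cover. Suppose that $F_j$ is one, so that $|H_j|=|V|$. Since $\sigma(F_{j+1})=2|V|+1$, there are two possibilities.
\begin{itemize}
\item $F_{j+1}$ has $|V|$ heavy tiles and one light tile. Then $F_j$ and $F_{j+1}$ differ in at most two heavy tiles and two light tiles.
\item $F_{j+1}$ has $|V|-1$ heavy tiles and three light tiles. Then $F_j$ and $F_{j+1}$ differ in one heavy tile and at most four light tiles.
\end{itemize}
Let $z_x$ be the number of tiles of $F_{j+1}$ that contain $x$, minus the corresponding number for $F_j$. In both cases $\|z\|_1\le12$. Both families are tight, so $\sum_x z_xf(x)=g(F_{j+1})-g(F_j)=0$. By Lemma~\ref{lem:labels}, $z=0$, and $F_{j+1}$ is a cover.

Consequently $H_j$ and $H_{j+1}$ coincide, except possibly at one vertex $v$, where they have tiles $\{v\}\cup I$ and $\{v\}\cup I'$. No edge of $I\cup I'$ lies in the tile of another vertex. Orient the edges of $I\cup I'$ towards $v$, the edges of every other heavy tile towards the vertex of that tile, and any remaining edge arbitrarily. This orientation agrees with both $F_j$ and $F_{j+1}$. Doing so for $j=0,\dots,r-1$ gives a sequence of legal orientations that starts at $C_1$ and ends at $C_2$. Consecutive members agree with a common cover, and hence differ in at most one edge.
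\end{proof}

\section{Knapsack Reconfiguration with Small Coefficients}
\label{sec:small}

The remaining case is that of two inequalities with small coefficients. Here the problem becomes much easier.

\begin{theorem}
\label{thm:small}
Constrained Hypercube Path with $d=2$ can be solved in time $(nM)^{O(\log M)}$, where $M\ge2$ bounds the absolute values of the entries of $A$.
\end{theorem}

We first reduce to Knapsack Reconfiguration. If both entries of a column of $A$ are nonnegative, then setting its variable to 0 preserves solutions. If both are nonpositive, the same is true of setting it to 1. We may give the variable this value in the two given solutions and along any path between them, and then delete it. Every remaining column has one positive and one negative entry. After replacing some variables $x_i$ by $1-x_i$, the first row is positive and the second is negative.

We are left with an instance of Knapsack Reconfiguration with $1\le w_i,a_i\le M$, and we may assume that $0\le\ell,u\le nM$. Number the items so that $w_1\le\dots\le w_n$. For $0\le k\le n$ and integers $\ell',u'$, let $G_k(\ell',u')$ be the graph whose vertices are the sets $S\subseteq[k]$ with $a(S)\ge\ell'$ and $w(S)\le u'$, and whose edges are the moves between them.

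The main observation is that, whenever an item can move, the lighter items retain very little information. We now describe the information that they do retain.

\begin{definition}[Classes and Signatures]
Fix $h\in[n]$, and let the \emph{gap} of an item $j<h$ be $w_h-w_j$. Partition $[h-1]$ into \emph{$h$-classes}: one for the items of gap 0, and one for the items with gap in $[(3/2)^r,(3/2)^{r+1})$ for each integer $r\ge0$. Empty classes are discarded. The \emph{$h$-signature} of a set $S\subseteq[h-1]$ is the list of triples
\[
\bigl(|S\cap J|,\ w(S\cap J),\ a(S\cap J)\bigr),
\]
where $J$ ranges over the $h$-classes.
\end{definition}

There are $O(\log M)$ classes, and all entries of a signature lie in $\{0,\dots,nM\}$. So there are $(nM)^{O(\log M)}$ lists that could be $h$-signatures. The proof of the next lemma uses the rotation argument of the cycle lemma~\cite{DM47}.

\begin{lemma}
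\label{lem:exchange}
Let $S,S'\subseteq[h-1]$ have the same $h$-signature, and suppose that $a(S)\ge\ell'$ and $w(S)+w_h\le u'$. Then $S$ and $S'$ are connected in $G_{h-1}(\ell',u')$.
\end{lemma}

\begin{proof}
Replacing $S\cap J$ by $S'\cap J$ for one class $J$ preserves the signature, the weight, and the value. We may therefore assume that $S$ and $S'$ differ only within a single class $J$. Let $\gamma$ be the smallest gap in $J$. Every item of $J$ weighs at most $w_h-\gamma$, and the weights of any two items of $J$ differ by at most $\gamma/2$.

Since $|S|=|S'|$, we can match the items of $S'\setminus S$ with those of $S\setminus S'$. Each matched pair is a \emph{swap}, which changes the weight by at most $\gamma/2$ in absolute value. The weight changes of all the swaps sum to zero, and so do their value changes.

Order the swaps greedily. If the accumulated weight change is at most zero, take a swap that does not decrease the weight. Otherwise take one that decreases it. A suitable swap exists as long as any remain, because the total is zero. Every prefix of this order has weight change in $[-\gamma/2,\gamma/2]$.

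Now cut the order after a prefix whose value change is smallest, and exchange the two parts. Since both totals are zero, the change along a prefix of the new order equals the change along some prefix of the old order minus the change at the cut. So every prefix of the new order has value change at least 0 and weight change at most $\gamma$.

Perform the swaps in the new order, each time adding the new item before removing the old one. The value never falls below $a(S)\ge\ell'$. The weight never exceeds $w(S)+\gamma+(w_h-\gamma)\le u'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We use dynamic programming over the items, from lightest to heaviest. Let $S_1$ and $S_2$ be the given feasible sets.

\paragraph{Types.}
For a family $P$ of subsets of $[k]$ with $k\ge1$, write
\[
P^0=\{S: S\in P,\ k\notin S\},\qquad P^1=\{S-k: S\in P,\ k\in S\}.
\]
A \emph{$k$-type} is a family of subsets of $[k]$ of one of the following forms:
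\begin{itemize}
\item the empty family, $\{S_1\cap[k]\}$, or $\{S_2\cap[k]\}$;
\item the family of all subsets of $[k]$ with a prescribed $h$-signature, for some $h$ with $k<h\le n$.
\end{itemize}
A type of the second form is stored as $h$ together with the prescribed list, and may happen to be empty. There are $(nM)^{O(\log M)}$ descriptions of types.

If $P$ is a $k$-type, then $P^0$ and $P^1$ are $(k-1)$-types whose descriptions are easy to compute. This is clear for the first form. For the second, $P^0$ keeps the same list. For $P^1$, we subtract $(1,w_k,a_k)$ from the triple of the class containing $k$, and take the empty family if an entry becomes negative.

\paragraph{The table.}
For $k$-types $P$ and $Q$, let $\Conn_k(\ell',u';P,Q)$ be true if some path in $G_k(\ell',u')$, possibly of length zero, joins a member of $P$ to a member of $Q$. We compute this for all $k$, $P$, and $Q$, and all integers $\ell',u'$ with $0\le\ell-\ell'\le(n-k)M$ and $0\le u-u'\le(n-k)M$. The answer to the instance is $\Conn_n(\ell,u;\{S_1\},\{S_2\})$.

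For $k=0$, an entry is true exactly when $\ell'\le0\le u'$ and both $P$ and $Q$ contain the empty set. A type of the second form contains the empty set when its list consists of zeros.

\paragraph{Hubs.}
Let $k\ge1$. The graph $G_k(\ell',u')$ has two \emph{layers}. The sets that avoid $k$ form $G_{k-1}(\ell',u')$, and the sets that contain $k$ form a copy of $G_{k-1}(\ell'-a_k,u'-w_k)$. The edges between the layers are the pairs $\{S,S+k\}$ with $S\subseteq[k-1]$, $a(S)\ge\ell'$, and $w(S)+w_k\le u'$.

Consider any candidate $k$-signature whose values sum to at least $\ell'$ and whose weights sum to at most $u'-w_k$. Its \emph{hub} is the family $R$ of all sets $S$ and $S+k$ such that $S\subseteq[k-1]$ has this $k$-signature. Then $R^0=R^1$ is a $(k-1)$-type. Hubs have two properties:
\begin{enumerate}
\item Every edge between the layers has both ends in one hub.
\item All members of a hub lie in one component of $G_k(\ell',u')$. Indeed, each $S+k$ is adjacent to $S$, and the sets $S$ are connected to each other by Lemma~\ref{lem:exchange}.
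\end{enumerate}

\paragraph{The recurrence.}
To compute $\Conn_k(\ell',u';P,Q)$, build an auxiliary graph with a source node $P$, a separate sink node $Q$, and a node for each hub. Join nodes $R$ and $R'$ if
\[
\Conn_{k-1}\bigl(\ell',u';R^0,(R')^0\bigr)\quad\text{or}\quad\Conn_{k-1}\bigl(\ell'-a_k,u'-w_k;R^1,(R')^1\bigr)
\]
is true. This says that a member of $R$ and a member of $R'$ are connected within one layer. We claim that the entry is true exactly when the source and the sink are connected.

Given a path in $G_k(\ell',u')$ from a member of $P$ to a member of $Q$, cut it at its edges between the layers. By Property~1, the pieces give a walk from the source to the sink.

Conversely, take a simple path from the source to the sink. Each of its edges provides a path in $G_k(\ell',u')$. Its interior nodes are hubs, so by Property~2 the end of each of these paths is connected to the beginning of the next. Together they join a member of $P$ to a member of $Q$.

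\paragraph{Running time.}
The table has $(nM)^{O(\log M)}$ entries. Each requires one search in an auxiliary graph of size $(nM)^{O(\log M)}$.
\end{proof}

A unary instance of length $L$ is thus solved in time $2^{O(\log^2L)}$. Composing the algorithm with a polynomial-time reduction gives the following.

\begin{corollary}
Constrained Hypercube Path with $d=2$ and unary coefficients is not \PSPACE-hard, unless every problem in \PSPACE{} can be solved in quasi-polynomial time. It is not \NP-hard, unless the same is true of every problem in \NP{}. Both statements apply in particular to Knapsack Reconfiguration and Subset Sum Reconfiguration with unary numbers.
\end{corollary}

We do not know whether these unary problems can be solved in polynomial time.

\end{document}
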